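# Normal cycles and kinematic formulas for limits of domains with bounded total curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fu, Pokorný and Rataj conjectured that decreasing intersections of smooth domains with uniformly bounded total curvature admit normal cycles and satisfy the kinematic formulas. We prove this, for a class that also contains the limits in the homotopy distance or under acyclic convergence with the same curvature bound. The normal cycle need not be a limit of the normal cycles of the approximating domains. We construct it by a necessary and sufficient criterion: a Lipschitz estimate for the Euler characteristics of sublevel sets. We also disprove two further conjectures of the same authors.

## 1. Introduction

Throughout, $H^*$ is Čech cohomology over a fixed field, and $b(X,Y)=\sum_i\dim H^i(X,Y)$. The Euler characteristic $\chi(X)$ is defined when $b(X)<\infty$. A space is *acyclic* if it has the cohomology of a point. Smooth domains are compact, and may be disconnected or empty.

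A compact set $A\subset\mathbb R^d$ has *normal cycle* $N(A)$ if $N(A)$ is a compactly supported integral Legendrian cycle in $\mathbb R^d\times S^{d-1}$ and
$$\chi(A\cap\{n\cdot x\ge t\})=\langle N(A),\pi_{S^{d-1}},n\rangle(\{n\cdot x\ge t\})\quad\text{for a.e. }(n,t).$$
Such a cycle is unique [Fu2]. This is the formulation used in [CC]; the auxiliary condition on supports in [PR] is not imposed. Integrating the Lipschitz–Killing forms over $N(A)$ gives the curvature measures $\Phi_k(A,\cdot)$ for $k<d$, and $\Phi_d(A,\cdot)$ is Lebesgue measure on $A$.

### Previous results

Normal cycles and kinematic formulas are known for sets of positive reach [F1, RZ], subanalytic sets [Fu2], certain Lipschitz domains [RZ], WDC sets [PR, FPR] and certain unions of WDC sets [P].

To identify the regularity that integral geometry needs, Fu, Pokorný and Rataj [FPR, §5.2] call a class $\mathcal C$ of compact subsets of $\mathbb R^d$ an *igregularity class* if it satisfies three axioms.

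* **(I1)** Every $A\in\mathcal C$ has a normal cycle.
* **(I2)** $\mathcal C$ is stable under diffeomorphisms $\phi$ of $\mathbb R^d$, and $N(\phi A)$ is the image of $N(A)$ under the induced map (with the sign of $\det D\phi$, as for smooth domains).
* **(I3)** If $A,B\in\mathcal C$, then for a.e. rigid motion $\gamma$ we have $A\cap\gamma B\in\mathcal C$ and $N(A\cap\gamma B)=\mathcal J(A,B,\gamma)$.

The current $\mathcal J(A,B,\gamma)$ is defined in [FPR, §4.3]. It is the sum of the part of $N(A)$ over $\gamma B$, the part of $N(\gamma B)$ over $A$, and the current swept out by the arcs joining normals of $A$ and $\gamma B$ at common points.

Let $\mathbf M(P)$ be the area of the unit normal bundle of a domain $P$, that is, the mass of $N(P)$. Let $\mathcal N$ be the class of intersections of decreasing sequences of smooth domains $M_n$ with $\sup_n\mathbf M(M_n)<\infty$. Conjecture 5.2 of [FPR] states that $\mathcal N$ is an igregularity class. Its authors note that even (I1) was unknown.

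The difficulty is that the $M_n$ may carry topology that disappears in the limit. For example, nested pairs of disjoint balls can shrink to a point, and their normal cycles then converge to twice that of the point.

The best previous result is due to Cohen-Steiner and Commaret [CC]. If smooth domains with $\sup_n\mathbf M(M_n)<\infty$ converge to $A$ in the homotopy distance or acyclically, they show that $N(A)$ exists and equals $\lim N(M_n)$. They also show that compact sets definable in an o-minimal structure are such limits, and that WDC sets lie in $\mathcal N$. Their hypotheses exclude the loss of topology just described, and their theorem does not address (I3).

### New results

**Definition.** Compact sets $P_n\subset\mathbb R^D$ *approximate* a compact set $X\subset\mathbb R^D$ if there are positive numbers $\varepsilon_n\to0$ and compact sets $Y_n\subset X\times P_n$ such that:

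* $P_n$ lies in the $\varepsilon_n$-neighbourhood of $X$;
* $|x-y|\le\varepsilon_n$ for $(x,y)\in Y_n$;
* $Y_n(x)=\{y:(x,y)\in Y_n\}$ is acyclic for every $x\in X$.

Let $\mathcal A$ be the class of compact $A\subset\mathbb R^d$ such that, for some $D\ge d$, the set $A\times\{0\}\subset\mathbb R^D$ is approximated by smooth domains with $\sup_n\mathbf M(M_n)<\infty$.

For instance, $Y_n$ may be the graph of an inclusion, or of any continuous map that moves points by at most $\varepsilon_n$. So $\mathcal A$ contains $\mathcal N$ and all the limits considered in [CC]. By [CC], it therefore contains all compact WDC sets and all compact definable sets.

**Theorem A.** *Both $\mathcal N$ and $\mathcal A$ are igregularity classes. In particular, Conjecture 5.2 of [FPR] is true.*

**Corollary.** *Let $A,B\in\mathcal A$. Then $\Phi_0(A,\mathbb R^d)=\chi(A)$, and for $0\le k\le d$ and Borel sets $E,F$,*
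$$\int\Phi_k(A\cap\gamma B,E\cap\gamma F)\,d\gamma=\sum_{i+j=d+k}\frac{\Gamma(\frac{i+1}2)\Gamma(\frac{j+1}2)}{\Gamma(\frac{k+1}2)\Gamma(\frac{d+1}2)}\,\Phi_i(A,E)\,\Phi_j(B,F).$$

Here $\gamma x=\rho x+c$ and $d\gamma=d\rho\,dc$, where $d\rho$ is the Haar probability measure on $SO(d)$.

Existence comes from an intrinsic criterion. For smooth $f$ put
$$f_v(x)=f(x)-v\cdot x,\qquad u_f(v,t)=\chi(A\cap\{f_v\le t\}).$$
Fix a closed ball $K$ containing $A$ in its interior. Write $\|f\|$ for the $C^2(K)$ norm, and $\|\cdot\|_R$ for the $L^1$ or total variation norm on $\{|v|<R\}\times\mathbb R$.

**Theorem B.** *Let $A\subset\mathbb R^d$ be compact. Suppose that for each smooth $f$ we have $b(A\cap\{f_v\le t\})<\infty$ for a.e. $(v,t)$. The following are equivalent.*

*(a) There is a conic integral Lagrangian cycle $T_A$ in $T^*\mathbb R^d$, supported over $A$, with this property: for every smooth $f$ and a.e. $(v,t)$, the number $u_f(v,t)$ is the intersection number of $T_A$ with the graph of $-\nabla f_v$ over $\{f_v\le t\}$.*

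*(b) There are a finite measure $m$ on $K$ and constants $C_R$ such that*
$$\|u_{f+g}-u_f\|_R\le C_R\int|g|\,dm\qquad\text{whenever }\|f\|,\|g\|\le R.\tag{1.1}$$

*If these hold, then $T_A$ is unique and $A$ has a normal cycle.*

We also decide Conjectures 5.3 and 5.4 of [FPR] in the negative.

**Theorem C.** *(i) For $d\ge7$ there is an igregularity class not contained in $\mathcal A$. Hence $\mathcal N$ is not the unique maximal igregularity class.*

*(ii) For $d\ge3$ there is a $C^2$, hence Monge–Ampère, function $f$ on $\mathbb R^d$ with compact sublevel sets such that $\{f\le c\}\notin\mathcal A$ for all $c\in[0,1]$.*

We work in Euclidean space, the setting of these conjectures. We do not decide whether some unique maximal igregularity class exists (Conjecture 5.1 of [FPR]).

**Method.** We differentiate $f\mapsto u_f$. The derivative is a measure that depends locally and weakly continuously on $f$. The oscillation argument from the theory of null Lagrangians [BCO] shows that it is linear in the minors of $\nabla^2f$, so it comes from a Lagrangian current. (Related representations of valuations appear in [K].) The current is closed because second derivatives commute, and integral because $\chi$ is an integer. For (I3) we replace the constraint $x=\gamma y$ by a quadratic penalty, and show that almost surely the topology stabilizes as the penalty grows.

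We use the continuity, Mayer–Vietoris, Künneth and Vietoris–Begle theorems for Čech cohomology of compact pairs. All Betti numbers below are Borel functions of their parameters, since they are obtained by countable limiting operations from cubical neighbourhoods.

## 2. Index sums

On $T^*\mathbb R^d$, with coordinates $(x,\xi)$, let $\alpha=\xi\cdot dx$ and $\omega=d\alpha$. For smooth $f$ put
$$v_f=\xi+\nabla f(x),\qquad t_f=f(x)-v_f\cdot x,\qquad \Omega_f=v_f^*(dv_1\wedge\dots\wedge dv_d).$$
The set $\{v_f=v\}$ is the graph of $-\nabla f_v$, and $t_f=f_v(x)$ on it. If $v=v_{f+sg}$ and $t=t_{f+sg}$ are regarded as functions of $(s,x,\xi)$, then
$$dt=g\,ds-\alpha-x\cdot dv.\tag{2.1}$$

Call $T$ *admissible* if it is a locally rectifiable $d$-current with integer multiplicity, supported over a compact subset of $\mathbb R^d$, and $T\llcorner\alpha=T\llcorner\omega=0$. It need not be closed. Choose a Borel carrier inside countably many $C^1$ submanifolds, with multiplicity $\vartheta$ and orientation $\vec T$. Define
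$$I_T(F,t)=\sum_{\xi=-\nabla F(x),\ F(x)\le t}\vartheta(x,\xi)\,\operatorname{sgn}\langle\vec T(x,\xi),\Omega_F\rangle .$$
By the area formula, for a.e. $v$ the sum $I_T(f_v,t)$ is finite and independent of these choices. It is the intersection number in Theorem B. For a test function $\psi$, put $\Psi(v,t)=\int_t^\infty\psi(v,r)\,dr$. Then
$$\int\psi(v,t)\,I_T(f_v,t)\,dv\,dt=T\big(\Psi(v_f,t_f)\,\Omega_f\big).\tag{2.2}$$

The next lemma is a variant of Fu's uniqueness theorem [Fu2] that does not require $\partial T=0$. Put $q_j(x)=j|x|^2/2$.

**Lemma 2.1.** *On each Lagrangian plane, one of $\Omega_{q_0},\dots,\Omega_{q_d}$ is nonzero. If $T$ is admissible and $I_T(f_v,t)=0$ a.e. for each $f\in\{q_0,\dots,q_d\}$, then $T=0$.*

*Proof.* Let $X$ and $\Xi$ be the $x$- and $\xi$-blocks of an orthonormal frame of a Lagrangian plane. Then $\Xi+iX$ is unitary. So $\det(\Xi+\lambda X)$ is a nonzero polynomial in $\lambda$ of degree at most $d$, which proves the first claim.

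Up to a null set, the part of the carrier where $\langle\vec T,\Omega_f\rangle\ne0$ is a countable disjoint union of pieces of $C^1$ graphs $x=x_i(v)$, $v\in E_i$, in the coordinates $(x,v_f)$. By (2.1), the function $t_i(v)=f_v(x_i(v))$ has gradient $-x_i(v)$ a.e. on $E_i$. Hence $x_i=x_j$ a.e. on $E_i\cap E_j\cap\{t_i=t_j\}$, so this set is null for $i\ne j$.

For a.e. $v$, each nonzero term of $I_T(f_v,\cdot)$ therefore produces its own jump. Thus $T\llcorner\Omega_f=0$, and the first claim gives $T=0$. ∎

A *conic cycle* is a locally integral $d$-cycle $T$, supported over a compact set, that satisfies $T\llcorner\omega=0$ and is invariant under $(x,\xi)\mapsto(x,\lambda\xi)$ for $\lambda>0$. In logarithmic polar coordinates on $\{\xi\ne0\}$ it is a cylinder [F2, 4.3.15]. Therefore
$$T=\vartheta_0\,[\mathbb R^d\times\{0\}]+\operatorname{cone}(N),\tag{2.3}$$
where $N$ is a compactly supported integral cycle and $\operatorname{cone}(N)$ is the image of $(0,\infty)\times N$ under $(s,x,n)\mapsto(x,sn)$.

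The radial field is tangent to $T$, and its contraction with $\omega$ is $\alpha$. So $T$ is admissible and $N$ is Legendrian. If $T$ satisfies Theorem B(a), the case $f=0$ says, by homogeneity, that $N=N(A)$. With Lemma 2.1 this proves the last sentence of Theorem B.

## 3. Proof of Theorem B

Assume (a). Apply the homotopy formula to the form $\Psi\,dv_1\wedge\dots\wedge dv_d$. By (2.1) and (2.2),
$$\int\psi\,(u_f-u_{f+g})=\int_0^1T_A\big(g\,\psi(v_{f+sg},t_{f+sg})\,\Omega_{f+sg}\big)\,ds.$$
Since $T_A$ is conic, (b) follows with $m$ the projection of $\|T_A\|\llcorner\{|\xi|\le1\}$.

The converse needs two lemmas. For a symmetric matrix $Q$, write $\Omega_Q$ for $\Omega_f$ with $f=\frac12x\cdot Qx$. Let $\Lambda^k$ be the space of constant $k$-forms on $T^*\mathbb R^d$, and let $\iota_i$ be contraction with $\partial/\partial\xi_i$.

**Lemma 3.1.** *(i) The forms $\Omega_Q$ span a complement of $\omega\wedge\Lambda^{d-2}$ in $\Lambda^d$. The forms $\iota_i\Omega_Q$ span a complement of $\omega\wedge\Lambda^{d-3}$ in $\Lambda^{d-1}$.*

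*(ii) A function on symmetric matrices that is affine on every line $Q+\mathbb R\,a\otimes a$ is a linear function of $\Omega_Q$.*

*Proof.* (i) By the Lefschetz decomposition, the primitive forms are such a complement. They form an irreducible module of the symplectic group, so they are spanned by the decomposable forms of isotropic subspaces of covectors. The subspaces $\operatorname{span}_i\{d(\xi+Qx)_i\}$ are dense among Lagrangian subspaces, and the claim follows.

(ii) The matrices $a\otimes a$ contain a basis, so these functions form a finite-dimensional space of polynomials. It is a $GL_d$-module under $Q\mapsto g^TQg$, and is generated by its highest weight vectors.

Such a vector $P$ is invariant under upper unitriangular $g$. On diagonal matrices it is a multiple of $\prod Q_{ii}^{e_i}$, with $e_i\in\{0,1\}$. Gaussian elimination gives $P=c\prod(\Delta_i/\Delta_{i-1})^{e_i}$, where the $\Delta_i$ are the leading principal minors and $\Delta_0=1$. These minors are pairwise coprime, so $e_1\ge\dots\ge e_d$ and $P=c\Delta_k$ for some $k$.

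The span of all minors is $GL_d$-invariant, and each minor is, up to sign, a coefficient of $\Omega_Q$. ∎

**Lemma 3.2.** *Let $\nu$ be a finite signed measure on $\mathbb R$ with*
$$\liminf_{s\downarrow0}\frac1s\int\operatorname{dist}\big(\nu((t-s,t]),\mathbb Z\big)\,dt=0.$$
*Then $\nu$ is a finite integer combination of Dirac masses.*

*Proof.* After subtracting such a combination, all atoms have absolute value at most $1/2$. For small $s$ and all $t$, the number $y=\nu((t-s,t])$ then satisfies $|y|\le2/3$, so $|y|\le2\operatorname{dist}(y,\mathbb Z)$. Since $s^{-1}\nu((t-s,t])\,dt\to\nu$ weakly, we get $\nu=0$. ∎

Now assume (b).

**Step 1: additivity.** Clearly
$$u_{f+a\cdot x+r}(v,t)=u_f(v-a,t-r).\tag{3.1}$$
Write $\tau_r$ for translation by $r$ in $t$, so that $u_{f+r}=\tau_ru_f$. For bounded $v$, $u_f$ vanishes when $t$ is very negative. So (1.1) with constant $g$ shows that $u_f$ is locally integrable.

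If $g$ and $h$ have disjoint supports, then
$$u_{f+g+h}-u_{f+g}-u_{f+h}+u_f=0.\tag{3.2}$$
For $g,h\ge0$ this is Mayer–Vietoris. Indeed, $\{f_v+g\le t\}$ and $\{f_v+h\le t\}$ have union $\{f_v\le t\}$ and intersection $\{f_v+g+h\le t\}$.

In general we may assume the supports compact, and write $g$ and $h$ as differences of nonnegative smooth functions with slightly larger supports. The left side $\Delta(f;g,h)$ of (3.2) satisfies
$$\Delta(f;g_1-g_2,h)=\Delta(f-g_2;g_1,h)-\Delta(f-g_2;g_2,h),$$
and likewise in $h$. This proves (3.2).

**Step 2: the derivative of $f\mapsto u_f$.** Fix $R$ and let $\|f\|\le R$. In this step, constants and smallness thresholds do not depend on $f$. Put
$$w_s(f,g)=(u_f-u_{f+sg})/s.$$
By (3.2), this depends only on $g$ and on the values of $f$ near $\operatorname{spt}g$.

Let $U$ be an open cube. Take $\phi,\phi'\in C_c^\infty(U)$ with $0\le\phi'\le\phi\le1$ and $\phi=1$ near $\operatorname{spt}\phi'$. The number $e=\int_U(1-\phi')\,dm$ can be made arbitrarily small. We have
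$$w_\sigma(f+r\phi,\phi')=w_\sigma(f+r,\phi')=\tau_rw_\sigma(f,\phi').$$
So for small $|r|$ and $\sigma>0$, (1.1) gives
$$\|w_\sigma(f+r\phi,\phi)-\tau_rw_\sigma(f,\phi)\|_R\le Ce,\qquad \|w_\sigma(f,\phi)\|_R\le Cm(U).$$
Let $\nu$ be a weak limit point of the measures $w_\sigma(f,\phi)$ as $\sigma\downarrow0$. Integrate in $r$ and pass to the limit, using that $r\mapsto u_{f+r\phi}$ is Lipschitz for $\|\cdot\|_R$. For small $|s|$ we get
$$\Big\|u_f-u_{f+s\phi}-\int_0^s\tau_r\nu\,dr\Big\|_R\le Ce|s|,\qquad\|\nu\|_R\le Cm(U).\tag{3.3}$$

Given $\eta>0$, cover $m$-almost all of $K$ by finitely many disjoint open cubes $U_i$ of diameter at most $\eta$. Choose $x_i\in U_i\cap K$, and choose $\phi_i,\nu_i$ as above with $\sum e_i\le\eta$. For smooth $g$ we have $\int|g-\sum g(x_i)\phi_i|\,dm\le C_g\eta$.

Let $\psi$ be a test function supported in $\{|v|<R\}$. By (1.1), (3.2) and (3.3),
$$\Big|\int\psi\,w_s(f,g)-\sum_ig(x_i)\int\psi\,d\nu_i\Big|\le C_{g,\psi}(\eta+s)\qquad\text{for }0<s<s_0(g,\eta).$$
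Hence $\int\psi\,w_s(f,g)$ converges as $s\downarrow0$, *uniformly for $\|f\|\le R$*. The limit is $\int g(x)\psi(v,t)\,d\tilde\mu$, where $\tilde\mu$ is any weak limit point of $\sum\delta_{x_i}\otimes\nu_i$ as $\eta\to0$. The $x$-marginal of $|\tilde\mu|$ is at most $Cm$.

If $\operatorname{spt}g\times\operatorname{spt}\psi$ misses the set $\{x\in A,\ t=f_v(x)\}$, then $\psi\,w_s(f,g)=0$ for small $s$. So $\tilde\mu$ is carried by that set. Let $R\to\infty$ and use the coordinate $\xi=v-\nabla f(x)$. We obtain a unique signed Radon measure $\mu_f$ on $A\times\mathbb R^d$ with
$$\frac d{ds}\Big|_{0+}\int\psi\,u_{f+sg}=-\int g(x)\,\psi(v_f,t_f)\,d\mu_f.\tag{3.4}$$
It has three properties.

* **(P1)** If $\|f\|\le R$, then $|\mu_f|(E\times\{|\xi|\le R\})\le C'_R\,m(E)$ for Borel sets $E$.
* **(P2)** If $f-f'$ is locally affine on an open set $U$, then $\mu_f=\mu_{f'}$ over $U$. This follows from (3.1) and (3.2).
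* **(P3)** If $f_n\to f$ in $C^1(K)$ and $\sup\|f_n\|<\infty$, then $\mu_{f_n}\to\mu_f$ weakly. Indeed, $w_s(f_n,g)\to w_s(f,g)$ for fixed $s$ by (1.1), and the limit $s\downarrow0$ is uniform in $n$.

**Step 3: the current.** Write $\mu_Q$ for $\mu_f$ with $f=\frac12x\cdot Qx$. Fix $\varphi\in C_c(T^*\mathbb R^d)$, and put $Q_\pm=Q\pm a\otimes a$.

Let $h$ be a smooth $1$-periodic function with $|h''|\le1$, such that $h''=\pm1$ on periodic open sets $I_\pm$, each of density $\frac12-\eta$. For $y\in[0,1]$ put
$$f_{\varepsilon,y}=\tfrac12x\cdot Qx+\varepsilon^2h(a\cdot x/\varepsilon+y),\qquad U_\pm=\{x:a\cdot x/\varepsilon+y\in I_\pm\}.$$
By (P1) and (P2),
$$\big|\mu_{f_{\varepsilon,y}}(\varphi)-\mu_{Q_+}(1_{U_+}\varphi)-\mu_{Q_-}(1_{U_-}\varphi)\big|\le C\,m\big(K\setminus(U_+\cup U_-)\big).$$
By (P3), the first term tends to $\mu_Q(\varphi)$ as $\varepsilon\to0$, uniformly in $y$. Average over $y$, let $\varepsilon\to0$, and then let $\eta\to0$. The result is
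$$\mu_Q(\varphi)=\tfrac12\big(\mu_{Q_+}(\varphi)+\mu_{Q_-}(\varphi)\big).$$

The function $Q\mapsto\mu_Q(\varphi)$ is continuous, so Lemma 3.1 applies. There is a unique linear functional $\ell_\varphi$ on $\Lambda^d$ that vanishes on multiples of $\omega$ and satisfies $\ell_\varphi(\Omega_Q)=\mu_Q(\varphi)$. Define $T(\varphi\beta)=\ell_\varphi(\beta)$ for $\beta\in\Lambda^d$. The coefficients of $T$ are finite linear combinations of the $\mu_Q$. So $T$ is a current of locally finite mass, supported over $A$, with $T\llcorner\omega=0$, and $\|T\|$ satisfies the bound in (P1).

We claim that
$$\mu_f=T\llcorner\Omega_f\quad\text{for every smooth }f.\tag{3.5}$$
By (P2), this holds over any open set on which $f$ is a quadratic polynomial.

Take a cutoff $\phi$ supported in $(-\frac12,\frac12)^d$ and equal to $1$ on an open set of measure $1-\eta$. Let $x_i$ run through a translate of $\varepsilon\mathbb Z^d$, and let $P_i$ be the second order Taylor polynomial of $f$ at $x_i$. Then
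$$f^\varepsilon=f+\sum_i\phi\big((x-x_i)/\varepsilon\big)(P_i-f)$$
tends to $f$ in $C^2(K)$. By averaging, the translate can be chosen so that $f^\varepsilon$ is locally quadratic off a set of $m$-measure at most $\eta\,m(K)$. Hence $|\mu_{f^\varepsilon}(\varphi)-T(\varphi\,\Omega_{f^\varepsilon})|\le C\eta$ for small $\varepsilon$. Letting $\varepsilon\to0$ and then $\eta\to0$ proves (3.5).

**Step 4: $T$ is closed.** Fix $f=\frac12x\cdot Qx$ and $\kappa\in C_c^\infty(\mathbb R^d)$. For smooth $h$, let $X_h=\sum\partial_ih\,\partial/\partial\xi_i$, and let $\beta_h$ be the contraction of $\kappa(v_f)\Omega_f$ with $X_h$. Cartan's formula gives
$$\frac d{ds}\Big|_0\kappa(v_{f+sh})\,\Omega_{f+sh}=d\beta_h.$$

Choose $\psi$ equal to $\kappa(v)$ on a large range of $t$. The function $(r,s)\mapsto\int\psi\,u_{f+rg+sh}$ is locally Lipschitz. By (3.4) and (3.5), its right partial derivatives exist everywhere and are smooth, so the function is smooth. Equality of its mixed derivatives at the origin reads
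$$T(g\,d\beta_h)=T(h\,d\beta_g).$$
Contracting the identity $\omega\wedge\Omega_f=0$ with $X_h$ and $X_g$ shows that $dg\wedge\beta_h-dh\wedge\beta_g$ is a multiple of $\omega$. Therefore
$$\partial T(g\beta_h-h\beta_g)=0.$$
Taking $g=1$ gives $\partial T(\beta_h)=0$ for all $h$. Since $\beta_{gh}=g\beta_h+h\beta_g$, we conclude that $\partial T(g\beta_h)=0$.

Take $h=x_i$. Products $g(x)\kappa(v_f)$ span a dense space of test functions, so $\partial T$ vanishes on all forms $\varphi\,\iota_i\Omega_Q$. It also vanishes on multiples of $\omega$. By Lemma 3.1(i), $\partial T=0$.

**Step 5: $T$ is integral.** Fix $f\in\{q_0,\dots,q_d\}$. Since $T$ is locally normal, almost every slice $Z_v=\langle T,v_f,v\rangle$ is a finite signed measure, and $\mu_f=\int Z_v\,dv$ [F2, 4.3.2]. Regard $Z_v$ as a measure in $x$.

Choose a translated dyadic grid whose cube boundaries are $m$-null. By (P1) they are $|Z_v|$-null for a.e. $v$. Let $U$ be an open cube of the grid, and let $\nu_v$ be the image of $Z_v\llcorner U$ under $f_v$.

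By (3.4), the measure $\nu$ in (3.3) is the image of $\phi\,\mu_f$ under $(v_f,t_f)$. So it is within $Ce$ of $\nu_v(dt)\,dv$. The function $u_f-u_{f+s\phi}$ is integer valued, and $e$ is arbitrarily small. Hence (3.3) gives
$$\lim_{s\downarrow0}\frac1s\int_{|v|<R}\int\operatorname{dist}\big(\nu_v((t-s,t]),\mathbb Z\big)\,dt\,dv=0.$$
By Fatou's lemma and Lemma 3.2, $Z_v(U)=\nu_v(\mathbb R)\in\mathbb Z$ for a.e. $v$.

Thus almost every $Z_v$ is integer valued on all cubes of the grid. Its atoms are then integers, and its nonatomic part vanishes on all small cubes. So $Z_v$ is a finite integer combination of Dirac masses.

For a normal $d$-current and a Lipschitz map to $\mathbb R^d$, the atoms of almost all slices lie in a single countably $\mathcal H^d$-rectifiable set [AK, Theorem 7.4 and the proof of Theorem 8.1]. So each $T\llcorner\Omega_{q_j}$ is concentrated on such a set. The same argument applies to every quadratic $f$, and by Lemma 3.1(i) finitely many of the measures $T\llcorner\Omega_Q$ control $\|T\|$. Thus $T$ is a locally normal current concentrated on a countably rectifiable set, so it is rectifiable with real multiplicity [AK, §4].

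Its tangent planes are Lagrangian. By Lemma 2.1 and the area formula, its multiplicity at almost every point is, up to sign, an atom of one of the integer slices above. So $T$ is locally integral.

**Step 6: conclusion.** Let $\delta_\lambda(x,\xi)=(x,\lambda\xi)$. From $u_{\lambda f}(\lambda v,\lambda t)=u_f(v,t)$ and (3.4) we get $\mu_{\lambda Q}=\lambda^d(\delta_\lambda)_*\mu_Q$. Since $\delta_\lambda^*\Omega_{\lambda Q}=\lambda^d\Omega_Q$, it follows that $(\delta_\lambda)_\#T=T$. So $T$ is a conic cycle.

Finally, (3.4) with $g=1$ says that $\partial_tu_f$ is the image of $T\llcorner\Omega_f$ under $(v_f,t_f)$. The same holds for $\partial_tI_T(f_v,t)$. Both functions vanish for very negative $t$, so they agree a.e. This proves Theorem B. ∎

## 4. Existence and invariance of normal cycles in $\mathcal A$

A *corner domain* is a compact set $P=\{h_1\le0,\dots,h_l\le0\}\subset\mathbb R^D$, where the $h_i$ are smooth and the gradients of the active constraints are independent at each point. Let $\operatorname{Nor}P$ be the set of $(w,\xi)$ such that $w\in P$ and $\xi$ is a nonnegative combination of the active gradients. Its top strata are those on which all these coefficients are positive. For $P$ in a fixed ball,
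$$\mathbf M(P)\le C\,\mathcal H^D(\operatorname{Nor}P\cap\{|\xi|\le1\})\le C'(1+\mathbf M(P)).$$

**Lemma 4.1.** *Every neighbourhood of a corner domain $P$ contains a smooth domain $M$ with $P\subset\operatorname{int}M$ and $\mathbf M(M)\le C_D\,\mathbf M(P)$.*

*Proof.* The set $P$ has positive reach. For small $r$, its distance function is $C^{1,1}$ with unit gradient where its values lie in $[r,4r]$ [F1]. The normal bundles of the corresponding level sets are the images of that of $P$ under $(w,n)\mapsto(w+tn,n)$, so their areas are at most $C\,\mathbf M(P)$.

On this region, mollifications $h_j$ of the distance function converge in $C^1$, and their Hessians converge boundedly almost everywhere. The coarea formula gives $\limsup_j\int_{2r}^{3r}\mathbf M(\{h_j\le t\})\,dt\le Cr\,\mathbf M(P)$. Choose a suitable $j$ and $t$. ∎

So corner domains may be used in the definition of $\mathcal A$. Since $\operatorname{Nor}(P\times P')=\operatorname{Nor}P\times\operatorname{Nor}P'$, products of sets in $\mathcal A$ lie in $\mathcal A$, and the dimension $D$ may be increased at will.

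We use the Morse inequality for corner domains [JJT, Chapter 3]. Suppose that over $\{s\le F\le t\}$ the graph of $-\nabla F$ meets $\operatorname{Nor}P$ only in top strata, transversally, and not over the levels $s$ and $t$. Then $b(P\cap\{F\le t\},P\cap\{F\le s\})$ is at most the number of these intersection points.

**Lemma 4.2.** *Let $P$ be a corner domain, and let $f,g$ be smooth with $g\ge0$. Then*
$$\int_{|v|\le R,\ t\le R}b\big(P\cap\{f_v\le t\},P\cap\{f_v+g\le t\}\big)\,dv\,dt\le\int_0^1\!\!\int_{E_s}g\,|\Omega_{f+sg}|\,ds,$$
*where $E_s=\operatorname{Nor}P\cap\{|v_{f+sg}|\le R,\ t_{f+sg}\le R\}$.*

*Proof.* First let $g>0$. Consider the map $H=(v_{f+sg},t_{f+sg})$ on $[0,1]\times\operatorname{Nor}P$. By (2.1), its Jacobian density is $g\,|\Omega_{f+sg}|\,ds$. Almost every $(v,t)$ is a regular value whose preimages lie in top strata and have $0<s<1$.

Put $F=(f_v-t)/g$. The pair in the lemma is $(P\cap\{F\le0\},P\cap\{F\le-1\})$. Since $f_v+sg-t=g\,(F+s)$, the preimages of $(v,t)$ correspond exactly to the intersection points in the Morse inequality for $F$, and these are transversal. The area formula gives the claim.

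For $g\ge0$, apply this to $f-\delta$ and $g+\delta$. As $\delta\downarrow0$ the pairs decrease to the required pair, so continuity of cohomology and Fatou's lemma finish the proof. ∎

**Lemma 4.3.** *Let $P_n$ approximate $X$, let $\delta_n\to0$ with $\delta_n/\varepsilon_n\to+\infty$, and let $F\le F'$ be smooth. Then*
$$b\big(X\cap\{F\le0\},X\cap\{F'\le0\}\big)\le\liminf_n b\big(P_n\cap\{F\le\delta_n\},P_n\cap\{F'\le\delta_n\}\big).$$

*Proof.* Call the pairs $\mathsf X$ and $\mathsf P_n$. Let $\mathsf X^r$ be the pair of closed $r$-neighbourhoods of $\mathsf X$, and let $\mathsf Y_n$ be the preimage of $\mathsf X$ in $Y_n$. By the Vietoris–Begle theorem, $H^*(\mathsf X)\to H^*(\mathsf Y_n)$ is an isomorphism.

For large $n$, the second projection maps $\mathsf Y_n$ into $\mathsf P_n$, and $\mathsf P_n\subset\mathsf X^r$. The two projections $\mathsf Y_n\to\mathsf X^r$ are linearly homotopic. So $H^*(\mathsf X^r)\to H^*(\mathsf X)$ has rank at most $b(\mathsf P_n)$. Now use $H^*(\mathsf X)=\varinjlim_rH^*(\mathsf X^r)$. ∎

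For a function $F$, write $A_t=A\cap\{F\le t\}$. Call $F$ *tame on $A$* if every $b(A_t)$ is finite and there is a finite set of *critical values* such that $H^*(A_t,A_s)=0$ whenever $(s,t]$ contains none of them. The first assertion below parallels the semicontinuity of barcodes in [CC].

**Proposition 4.4.** *Let $A\in\mathcal A$. For every smooth $f$, the function $f_v$ is tame on $A$ for a.e. $v$. Moreover, $A$ satisfies (1.1).*

*Proof.* Write points of $\mathbb R^D$ as $(x,z)$, and extend functions of $x$ independently of $z$. The functions $f-v\cdot x-\zeta\cdot z$ all restrict to $f_v$ on $A$.

Let $k_n(v,\zeta)$ count the points of $\operatorname{Nor}M_n$ where $v_f=(v,\zeta)$. By the area formula, the $k_n$ are bounded in $L^1_{\rm loc}$. So for a.e. $(v,\zeta)$ we have $\liminf k_n<\infty$, and all these intersections are transversal and lie in top strata.

Fix such a point and take $F=f_v$. Put
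$$W(t)=\sup\Big\{\sum_ib(A_{t_i},A_{t_{i-1}}):t_0<\dots<t_l\le t\Big\}.$$
Apply Lemma 4.3, choosing $\delta_n$ to avoid critical levels. The Morse inequality then gives $W\le\liminf k_n$. Thus $W$ is a bounded, nondecreasing, integer-valued function, and every $b(A_t)$ is finite. Also $b(A_t,A_s)\le W(t)-W(s)$.

If $(s,t]$ contains no discontinuity of $W$, then $H^*(A_t,A_{s'})=0$ for $s<s'\le t$. By continuity, $H^*(A_t,A_s)=0$. So $f_v$ is tame.

Let $m_n$ be the projection to $\mathbb R^d$ of $\mathcal H^D\llcorner(\operatorname{Nor}M_n\cap\{|\xi|\le1\})$. After passing to a subsequence, $m_n\to m$ weakly. For $g\ge0$, the difference $|u_f-u_{f+g}|$ is at most the corresponding relative Betti number. Lemmas 4.2 and 4.3 and Fatou's lemma then give (1.1).

For general $g$, choose a smooth $g'\ge|g|$ with $\int g'\,dm$ close to $\int|g|\,dm$. Pass from $f$ to $f+g$ in $l$ steps, each of which adds $g'/l$ and then subtracts $(g'-g)/l$. For large $l$ all $C^2$ norms involved are at most $2R+1$. Summing the estimates proves (1.1). ∎

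By Theorem B, every $A\in\mathcal A$ has a cycle $T_A$ and a normal cycle. This proves (I1).

**Proposition 4.5.** *Let $A,B\in\mathcal A$.*

*(i) $T_A=[A\times\{0\}]+\operatorname{cone}(N(A))$.*

*(ii) $T_{A\times B}=T_A\times T_B$.*

*(iii) If $\phi$ is a diffeomorphism with cotangent lift $\tilde\phi$, then $\phi A\in\mathcal A$ and $T_{\phi A}=\operatorname{sgn}(\det D\phi)\,\tilde\phi_\#T_A$. If $A\in\mathcal N$, then $\phi A\in\mathcal N$.*

*Proof.* (i) Take $f=|x|^2/2$, so that the sublevel sets of $f_v$ are balls centred at $v$. For a.e. $v$, tameness shows that $A$ meets all small such balls in a set of Euler characteristic $1_A(v)$. The finite index sum over a small ball reduces to its term at $(v,0)$. So $\vartheta_0=1_A$ a.e. in (2.3).

(ii) Let $F,F'$ be tame on $A,B$. Let $i(a)$ and $i'(a')$ be the jumps of $\chi(A_s)$ and $\chi(B_{s'})$ at the critical values.

Let $E$ be a finite union of products $A_s\times B_{s'}$. Form $E^-$ by lowering each $s$ and $s'$ to the largest critical value not exceeding it, or to $-\infty$ if there is none. Lowering commutes with minima. So the Künneth theorem and Mayer–Vietoris induction show that $H^*(E)\to H^*(E^-)$ is an isomorphism.

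The set $(A\times B)\cap\{F(x)+F'(y)\le t\}$ is the decreasing intersection of the sets
$$E_j=\bigcup_{l\in\mathbb Z}A_{(l+1)2^{-j}}\times B_{t-l2^{-j}},$$
each of which is a finite union. For large $j$, $E_j^-$ is the union of the $A_a\times B_{a'}$ over critical values with $a+a'\le t$. By continuity and inclusion–exclusion, the Euler characteristic of our set is $\sum_{a+a'\le t}i(a)\,i'(a')$.

Take $F=(q_j)_v$ and $F'=(q_j)_{v'}$. For a.e. $(v,v',t)$, this sum is the index sum of $T_A\times T_B$. Now apply Lemma 2.1.

(iii) The map $\phi\times\mathrm{id}$ changes $\mathbf M$ by a bounded factor on bounded sets, which gives the membership statements.

Put $T'=\operatorname{sgn}(\det D\phi)\,(\tilde\phi^{-1})_\#T_{\phi A}$. Along $\{v_F=0\}$ we have $\tilde\phi^*\Omega_{F\circ\phi^{-1}}=(\det D\phi)^{-1}\Omega_F$. Hence $I_{T'}(F,t)=I_{T_{\phi A}}(F\circ\phi^{-1},t)$.

Let $F=f-v\cdot x-a\cdot\phi(x)$. By Fubini's theorem, both $I_{T'}(F,t)$ and $I_{T_A}(F,t)$ equal $\chi(A\cap\{F\le t\})$ for a.e. $(a,v,t)$. So for a.e. $a$, the right sides of (2.2) for $T'$ and $T_A$ agree at the function $f-a\cdot\phi$. They are continuous in $a$, so they agree at $a=0$. Lemma 2.1 gives $T'=T_A$. ∎

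This proves (I2) for both classes.

## 5. Generic intersections stay in the class

Let $D=d+k$, and write points of $\mathbb R^D\times\mathbb R^D$ as $w=(x,z,x',z')$. Let $\Theta$ be the set of $\theta=(\rho,S,S')$, where $\rho\in SO(d)$ and $S,S'$ are $d\times k$ matrices of operator norm at most $1$. Give $\Theta$ its natural probability measure, and put
$$Lw=x+Sz-\rho(x'+S'z').$$
When $z=z'=0$, the equation $Lw=c$ says that $x=\gamma x'$ for $\gamma=(\rho,c)$.

For $i=1,2$, let $\Sigma_i\subset T^*\mathbb R^D$ be the union of a Borel part of the zero section and the cone over a $(D-1)$-rectifiable set $W_i\subset\mathbb R^D\times S^{D-1}$. Assume that all base points have norm at most $R$, where $R\ge3$. We allow multiplicities on $W_i$, and write $|W_i|$ for its weighted area. Measures and Jacobians on the cones refer to the product structure $W_i\times(0,\infty)$.

Put $\Sigma=\Sigma_1\times\Sigma_2$, with points $(w,\Xi)$. For an $\mathbb R^d$-valued function $e(p)$ of $p\in\mathbb R^d$, define
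$$G_e(w,\Xi,p)=\big(w,\ \Xi+L^Tp,\ Lw-e(p)\big),\qquad \mathcal D_\theta=\{(w,\Xi,p)\in\Sigma\times\mathbb R^d:|\Xi+L^Tp|\le R\}.$$

**Lemma 5.1.** *Put $J^*(p)=(1+|p|)^{2D-d-3}$. There is $C=C(D,R)$ such that:*

*(i) the Jacobian of $G_e$ is at most $CJ^*$ at points of $\mathcal D_\theta$ where $|De(p)|+|De(p)p|\le R/(1+|p|)$;*

*(ii) $\displaystyle\int_\Theta\int_{\mathcal D_\theta}J^*\le C(1+|W_1|)(1+|W_2|)$.*

*Proof.* Where $|p|\le2R$, the covector $\Xi$ is bounded and both claims are clear. Let $|p|>2R$. Since
$$L^Tp=(p,\ S^Tp,\ -\rho^Tp,\ -S'^T\rho^Tp),$$
we have $\Xi=(sn,s'n')$ with unit vectors $n,n'$ and $s,s'\in[\,|p|/2,\,2|p|\,]$.

(i) Divide the $2D$ middle rows of $DG_e$ by $|p|$. This decreases each maximal minor by a factor of at most $|p|^{2D}$. The $2D-2$ columns tangent to $W_1\times W_2$ become $O(1)$. The $d+2$ columns for the variables $(s,s',p)$ become $O(|p|^{-1})$.

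Choose an orthonormal basis for these last variables that contains the unit vector in the direction $(s,s',p)$. The original derivative sends $(s,s',p)$ to $(0,\ \Xi+L^Tp,\ -De(p)p)$. So the corresponding rescaled column is $O(|p|^{-2})$. Hadamard's inequality gives the bound $C|p|^{2D-d-3}$.

(ii) Fix points of $W_1$ and $W_2$, with $n=(n_x,n_z)$ and $n'=(n'_x,n'_z)$. Consider the shell $\sigma\le|p|\le2\sigma$. On $\mathcal D_\theta$, each of the vectors
$$sn_z+S^Tp,\qquad s'n_z'-S'^T\rho^Tp,\qquad s'n'_x-\rho^Tp,\qquad sn_x+p$$
has norm at most $R$. We use these four conditions in order.

* The first two confine each of $S$ and $S'$ to a set of measure $O(\sigma^{-k})$.
* For fixed $p$, the third forces $|n'_x|\ge1/4$ and confines $s'$ to an interval of length $8R$. For each such $s'$, it confines $\rho$ to a set of measure $O(\sigma^{1-d})$.
* The fourth confines $(s,p)$ to a set of measure $O(\sigma)$.

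The shell therefore contributes $O(\sigma^{2D-d-3}\,\sigma^{-2k}\,\sigma^{1-d}\,\sigma)=O(\sigma^{-1})$. Sum over dyadic $\sigma$ and integrate over $W_1\times W_2$. ∎

**Proposition 5.2.** *If $A,B\in\mathcal N$, then $A\cap\gamma B\in\mathcal N$ for a.e. $\gamma$. The same holds for $\mathcal A$.*

*Proof.* Let $M_n,M'_n\subset\mathbb R^D$ be defining sequences for $A$ and $B$. Apply Lemma 5.1 to $\Sigma=\operatorname{Nor}M_n\times\operatorname{Nor}M_n'$. Write $\Lambda_{n,\theta,c}$ for the fibre of $G_e(\mathcal D_\theta)$ over the value $c$ of the last coordinate. By the area and coarea formulas,
$$\int_\Theta\int\mathcal H^{2D}(\Lambda_{n,\theta,c})\,dc\,d\theta\le\int_\Theta\int_{\mathcal D_\theta}JG_e.\tag{5.1}$$

*The class $\mathcal N$.* Take $k=0$ and $e=0$. Then (5.1) is bounded independently of $n$. For a.e. $\gamma$, all the intersections $P_n=M_n\cap\gamma M_n'$ are transversal. In that case
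$$\Lambda_{n,\rho,c}=\{(x,\gamma^{-1}x,v_1,v_2):(x,v_1+\rho v_2)\in\operatorname{Nor}P_n,\ |(v_1,v_2)|\le R\}.$$
Hence $\mathbf M(P_n)\le C\,\mathcal H^{2d}(\Lambda_{n,\rho,c})$. By Fatou's lemma, $\liminf\mathbf M(P_n)<\infty$ for a.e. $\gamma$.

Along a subsequence, Lemma 4.1 gives smooth domains with bounded $\mathbf M$ that contain $A\cap\gamma B$ in their interiors and shrink to it. A further subsequence is decreasing.

*The class $\mathcal A$.* Take a common $\varepsilon_n\le1/4$ for the two approximations, and put
$$P_n=(M_n\times M_n')\cap\{|Lw-c|\le4\varepsilon_n\},\qquad e(p)=4\varepsilon_n\,p/|p|.$$
By Sard's theorem, all $P_n$ are corner domains for a.e. $(\theta,c)$. Then
$$\operatorname{Nor}P_n\cap\{|\Xi|\le1\}\subset\operatorname{Nor}(M_n\times M_n')\cup\Lambda_{n,\theta,c}.$$

For $|p|\ge1$, Lemma 5.1(i) applies. For $0<|p|<1$, the matrix $De$ has rank $d-1$ and norm at most $1/|p|$, so $JG_e\le C|p|^{1-d}$, which is integrable. Thus (5.1) is again bounded, and $\liminf\mathbf M(P_n)<\infty$ for a.e. $(\theta,c)$.

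The sets $P_n$ approximate $\{(x,0,\gamma^{-1}x,0):x\in A\cap\gamma B\}$. Indeed, they accumulate only on this set, and they contain the acyclic sets $Y_n(x)\times Y'_n(\gamma^{-1}x)$. An affine automorphism of $\mathbb R^{2D}$ carries this set to $(A\cap\gamma B)\times\{0\}$. For a.e. $\gamma$, some choice of $S,S'$ therefore shows that $A\cap\gamma B\in\mathcal A$. ∎

## 6. The intersection formula

Let $A,B\in\mathcal A$. Use coordinates $(x,\xi,y,\eta)$ on $T^*\mathbb R^d\times T^*\mathbb R^d$, and let $\operatorname{sum}(x,\xi,y,\eta)=(x,\xi+\eta)$. We show that for a.e. $\gamma=(\rho,c)$,
$$T_{A\cap\gamma B}=R_\gamma:=\operatorname{sum}_\#\langle T_A\times T_{\rho B},\ x-y,\ c\rangle.\tag{6.1}$$
The map $\operatorname{sum}$ need not be proper on the slice. The pushforward is defined by integration, and Step 2 shows that the integral converges absolutely. Fix $q\in\{q_0,\dots,q_d\}$.

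**Step 1: the topology stabilizes.** Regard $A\times B$ as a subset of $\mathbb R^{2D}$, approximated by $M_n\times M'_n$. For $\mathbf v\in\mathbb R^{2D}$ and $\lambda\ge1$, put
$$X_\lambda=(A\times B)\cap\Big\{q(x)+\tfrac\lambda2|Lw-c|^2-\mathbf v\cdot w\le t\Big\}.$$
As $\lambda\to\infty$, these sets decrease to $X_\infty=(A\times B)\cap\{Lw=c,\ q(x)-\mathbf v\cdot w\le t\}$. We claim that for every $R$,
$$\int_\Theta\int_{\mathbb R^d}\int_{|\mathbf v|\le R,\ t\le R}\ \sum_{j\ge1}b(X_j,X_{j+1})\ d\mathbf v\,dt\,dc\,d\theta<\infty.\tag{6.2}$$

Apply Lemmas 4.2 and 4.3 with $g=\frac12|Lw-c|^2$ and $f=q+jg$. By Fatou's lemma, (6.2) is at most the lower limit of
$$\int_\Theta\int_1^\infty\int_{\mathbb R^d}\int_{\operatorname{Nor}(M_n\times M_n')}g\,|\Omega_{q+\lambda g}|\ dc\,d\lambda\,d\theta,$$
where the integration is restricted to $|v_{q+\lambda g}|\le R+1$ and $t_{q+\lambda g}\le R+1$.

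Replace the variable $c$ by $p=\lambda(Lw-c)$. Then
$$c=Lw-p/\lambda,\qquad v_{q+\lambda g}=\Xi+L^Tp+\nabla q,\qquad g=|p|^2/(2\lambda^2).$$
The restrictions imply $|\Xi+L^Tp|\le R'$ and $|p|^2\le R'\lambda$, with $R'$ independent of $n$ and $\lambda$. So $e(p)=p/\lambda$ satisfies the hypothesis of Lemma 5.1(i), for a larger constant.

The pair $(c,v_{q+\lambda g})$ is a fixed linear function of $G_e$. Hence the density $|\Omega_{q+\lambda g}|\,dc$ is at most $CJ^*$ times the measure on $\Sigma\times\mathbb R^d$. Finally,
$$\int_{|p|^2/R'}^\infty\frac{|p|^2}{2\lambda^2}\,d\lambda=\frac{R'}2 .$$
Lemma 5.1(ii) now proves (6.2).

The terms in (6.2) are integers, so for almost all parameters they vanish for large $j$. By continuity, $H^*(X_\infty)=H^*(X_j)$ for large $j$. These groups have finite dimension by Proposition 4.4 for $A\times B$. Moreover,
$$|\chi(X_j)-\chi(X_\infty)|\le\sum_{l\ge j}b(X_l,X_{l+1}).$$
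Therefore
$$\chi(X_j)\to\chi(X_\infty)\quad\text{in }L^1_{\rm loc}.\tag{6.3}$$

These sets do not depend on $S$, $S'$, or the $z$- and $z'$-components of $\mathbf v$. Put $y=\rho x'$, make a linear change in the remaining components of $\mathbf v$, and shift $t$. Then (6.3) holds in the parameters $(\rho,c,v,v',t)$ for the sets $X_\lambda=(A\times\rho B)\cap\{F\le t\}$, where
$$F(x,y)=q(x)-v\cdot x-v'\cdot(x-y-c)+\tfrac\lambda2|x-y-c|^2.$$
Now $X_\infty$ is homeomorphic to $A\cap\gamma B\cap\{q_v\le t\}$.

**Step 2: the index sums converge.** A point $(x,\xi,y,\eta)$ lies on the graph of $-\nabla F$ exactly when $v=V$ and $c=c_\lambda$, where
$$V=\xi+\eta+\nabla q(x),\qquad c_\lambda=x-y-(\eta+v')/\lambda.$$
At such a point, $F$ takes the value
$$t_\lambda=q(x)-V\cdot x+(|\eta|^2-|v'|^2)/(2\lambda).$$
Also $\Omega_F=\lambda^d\,dc_\lambda\wedge dV$, where $dc_\lambda$ and $dV$ denote the pulled-back volume forms.

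For fixed $\rho,v',\lambda$, the linear part of $F$ runs bijectively through all linear functions as $(c,v)$ varies. Let $\kappa$ and $\psi$ be test functions. By Proposition 4.5(ii) and the area formula,
$$\int\kappa(\rho,c)\,\psi(v,t)\,\chi(X_\lambda)\,dc\,dv\,dt=(T_A\times T_{\rho B})\big(\kappa(\rho,c_\lambda)\,\Psi(V,t_\lambda)\,dc_\lambda\wedge dV\big).\tag{6.4}$$

Average (6.4) over $\rho\in SO(d)$ and $|v'|\le1$. We bound the right side by Lemma 5.1, with $k=0$ and with $\Sigma_1,\Sigma_2$ the carriers of $T_A,T_B$. Here we use that $T_{\rho B}$ is the rotation of $T_B$.

Put $p=\eta+v'$ and $e(p)=p/\lambda$. Then
$$\Xi+L^Tp=(V+v'-\nabla q,\ -\rho^Tv').$$
Where the integrand is nonzero, $V$ is bounded and $t_\lambda$ is bounded above. So $\Xi+L^Tp$ and $|p|^2/\lambda$ are bounded there, uniformly in $\lambda$. The triple $(v',c_\lambda,V)$ is a bounded linear function of $G_e$, and the substitution $v'\mapsto p$ preserves measure. Hence the integrand is dominated by $CJ^*1_{\mathcal D_\rho}$, which is integrable and independent of $\lambda$.

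The same argument with $e=0$ bounds the Jacobian of $(\operatorname{sum},\,x-y)$ on each region $\{|\xi+\eta|\le R\}$. By the coarea formula, for a.e. $\gamma$ the Jacobian of $\operatorname{sum}$ is integrable on the slice over each such region. So $R_\gamma$ is a well-defined locally rectifiable current with integer multiplicity. On the slice $dx=dy$, so $\operatorname{sum}^*\alpha=\xi\cdot dx+\eta\cdot dy$ vanishes there, and so does $\operatorname{sum}^*\omega$. Thus $R_\gamma$ is admissible.

Let $\lambda\to\infty$ through integers in the averaged (6.4). By (6.3) and dominated convergence,
$$\int\kappa(\gamma)\int\psi(v,t)\,\chi(A\cap\gamma B\cap\{q_v\le t\})\,dv\,dt\,d\gamma=\int\kappa(\gamma)\,R_\gamma\big(\Psi(v_q,t_q)\,\Omega_q\big)\,d\gamma.$$
Let $\psi$ run through a countable dense family. By (2.2) and Proposition 5.2, for a.e. $\gamma$ the currents $R_\gamma$ and $T_{A\cap\gamma B}$ have the same index sums for $q_0,\dots,q_d$. Lemma 2.1 proves (6.1).

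**Step 3: identification with $\mathcal J$.** Insert Proposition 4.5(i) for both factors of (6.1). For a.e. $\gamma$, three of the four terms are the zero section over $A\cap\gamma B$, the cone over the part of $N(A)$ above $\gamma B$, and the cone over the part of $N(\gamma B)$ above $A$.

In the fourth term, normals $n,n'$ at a common point contribute through the map $(s,s')\mapsto sn+s'n'$, $s,s'>0$. If $n=\pm n'$, this map has rank one and the contribution is zero. Otherwise it parametrizes the cone over the arc from $n$ to $n'$. Pairs with $n=\pm n'$ are likewise omitted from the connecting current that defines $\mathcal J$ in [FPR, §4.2].

This change of variables is the one carried out, with orientations, in [FPR, §4.4]. It gives
$$R_\gamma=[(A\cap\gamma B)\times\{0\}]+\operatorname{cone}\big(\mathcal J(A,B,\gamma)\big).$$
Hence $N(A\cap\gamma B)=\mathcal J(A,B,\gamma)$ for a.e. $\gamma$. This completes the proof of Theorem A. ∎

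*Proof of the Corollary.* Applying the definition of $N(A)$ to half-spaces containing $A$ gives $\Phi_0(A,\mathbb R^d)=\chi(A)$. The case $k=d$ of the kinematic formula is Fubini's theorem.

For $k<d$, use the formal kinematic formula of [Fu1] (see [FPR, §4.3]). It expresses the integral over $\gamma$ of an invariant form on $\mathcal J(A,B,\gamma)$, localized to $E\cap\gamma F$, as a universal bilinear combination of the invariant curvature measures of $A$ on $E$ and of $B$ on $F$. It is a slicing identity, valid for arbitrary compactly supported integral currents in place of the normal cycles. By (I3), that integral is the left side of our formula. The constants are universal, so they are those found for sets of positive reach in [F1, Theorem 6.11]. ∎

## 7. Proof of Theorem C

**(i)** Compact polyhedra lie in $\mathcal A$, and their cycles are additive. For a simplicial complex $P$, the cycle $T_P$ is carried by the conormal bundles of the simplices, with multiplicities bounded in terms of the combinatorial type. At a vertex $y$ and a generic covector $\xi$, the multiplicity is $1-\chi(\mathrm{lk}_\xi\,y)$. Here $\mathrm{lk}_\xi\,y$ is the part of the link spanned by the vertices $y'$ with $\xi\cdot(y'-y)>0$ [Ba].

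Let $L$ be the disjoint union of a point and the boundary of a triangle. Then $\chi(L)=1$, but $L$ is not acyclic. Suspend $L$ from two vertices $o$ and $a$, and let $P$ be the cone over this suspension with apex $z$. This is a contractible 3-dimensional complex with seven vertices.

Order the vertices as $o$, then those of $L$, then $a$, then $z$. The lower link of each vertex of $L$ is a cone. The lower links of $a$ and $z$ are $L$ and its suspension. All of these have Euler characteristic $1$. The upper link of every vertex other than $z$ is a cone. So for covectors that are monotone in this order, the vertex multiplicities of $P$ equal those of its edge $[o,z]$.

For $j\ge1$, embed a copy $P_j$ of $P$ in $\mathbb R^d$ with $o_j=-2^{-j}e_1$ and $z_j=o_{j+1}$. Choose the vertices affinely independent, with increasing first coordinates, and so that all segments between them make an angle at most $2^{-j}$ with the first axis. Put
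$$A=\{0\}\cup\bigcup_jP_j,\qquad A_n=P_1\cup\dots\cup P_n\cup[z_n,0].$$

The current $T_{A_n}-T_{A_{n-1}}=T_{P_n}-T_{[o_n,z_n]}$ has mass $O(2^{-n})$ in $\{|\xi|\le1\}$. Indeed, simplices of positive dimension have volume $O(2^{-n})$, and vertices contribute only for $\xi$ within angle $2^{-n}$ of $e_1^\perp$. So $T_{A_n}$ converges locally in mass to a conic cycle $T$.

Let $f$ be smooth and $t\ne f_v(0)$. For large $n$, the tail $\{0\}\cup\bigcup_{j>n}P_j$ lies entirely inside or entirely outside $\{f_v\le t\}$. It deformation retracts to $[z_n,0]$. So $A\cap\{f_v\le t\}$ and $A_n\cap\{f_v\le t\}$ have the same cohomology. The index sums of $T_{A_n}$ converge in $L^1_{\rm loc}$ to those of $T$. Thus $A$ satisfies Theorem B(a) with $T_A=T$.

The same argument, with Proposition 4.5(iii), gives $T_{\phi A}=\operatorname{sgn}(\det D\phi)\,\tilde\phi_\#T$ for every diffeomorphism $\phi$. So the class consisting of $\emptyset$ and all sets $\phi A$ satisfies (I1) and (I2).

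For $d\ge7$, each set $\phi A-\rho\,\phi'A$ is Lebesgue null, being a countable union of Lipschitz images of sets of dimension at most $6$. So $\phi A\cap\gamma\phi'A=\emptyset$ and $\mathcal J=0$ for a.e. $\gamma$. This gives (I3).

However, for a.e. linear function that increases along the first axis, the cohomology of the sublevel sets of $A$ changes at $a_j$ for all large $j$, because $L$ is not acyclic. By Proposition 4.4, $A\notin\mathcal A$. By Zorn's lemma our class lies in a maximal igregularity class, which is then different from $\mathcal N$.

**(ii)** We use a self-similar construction in the style of Whitney [W]. Put $k=5^d-1>100$. Choose disjoint cubes $K_i=a_i+[0,\frac1{10}]^d$, $0\le i\le k$, in $(0,1)^d$. Choose $f_0\in C_c^\infty((0,1)^d)$ equal to $i/k$ on $K_i$ for $i<k$, equal to $2$ on $\partial K_k$, and equal to $-1$ at the centre of $K_k$.

Since $100/k<1$, the contraction principle gives a $C^2$ function $f$ that vanishes outside $[0,1]^d$ and satisfies
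$$f(x)=f_0(x)+\frac1k\sum_{i<k}f\big(10(x-a_i)\big).$$

Let $c\in[0,1]$. Its expansion in base $k$ selects a nested sequence of cubes. On the $n$-th cube, $f$ equals $c_n+k^{-n}f\circ\sigma_n$, where $\sigma_n$ is a similarity onto $[0,1]^d$ and $c_n\le c\le c_n+k^{-n}$. The cubes $\sigma_n^{-1}(K_k)$ are disjoint. On each, $f>c$ on the boundary and $f<c$ at the centre. So $\{f\le c\}$ has infinitely many components.

Add to $f$ a smooth function that vanishes on $[0,1]^d$ and tends to infinity. The sublevel sets become compact, and those for $c\in[0,1]$ still have infinitely many components. Sets in $\mathcal A$ have finite Betti numbers by Proposition 4.4, so these sublevel sets are not in $\mathcal A$. ∎
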